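# Dipole diffusion in a random electrical potential at any relaxation rate and in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a polarisable particle whose position and dipole moment obey coupled Langevin equations in a quenched Gaussian electric field. From a near-adiabatic expansion and from simulations in one dimension, Touya, Dean and Sire proposed that the dynamical transition and the anomalous exponent do not depend on the relaxation rate of the dipole. We prove this for every positive rate and in every dimension $D$. With $b=T_c/T$, the diffusion constant vanishes as $(1-b)^{D/2}$. At the transition the mean squared displacement grows as $t/(\ln t)^{D/2}$. At lower temperatures it grows as $t^{2\nu+o(1)}$, with $\nu=1/(1+b)$ for $D=1$ and $\nu=1/(2b)$ for $D\ge2$. In one dimension we also find the exact diffusion constant in the limit of a slow dipole, and a lower bound which is exact in both the slow and the fast limits.

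## 1. Introduction

A neutral but polarisable particle is drawn towards places where the electric field is strong. If the field is Gaussian, the depths of the resulting wells have an exponential tail. Escape times then have a power law tail, as in trap models [5], and normal diffusion can fail at a finite temperature even for short range disorder. The question addressed here is whether this depends on how quickly the dipole responds to the field.

We use the model of Touya, Dean and Sire [1]. The position $x\in\mathbb R^D$ and the dipole moment $p\in\mathbb R^D$ obey

$$dx_i=\beta\kappa_x\,p_j\partial_iE_j\,dt+\sqrt{2\kappa_x}\,dB_i,\qquad dp_i=-\beta\kappa_p\Big(\frac{p_i}{\chi}-E_i\Big)dt+\sqrt{2\kappa_p}\,dB'_i. \tag{1}$$

Here $B,B'$ are independent Brownian motions, $\chi$ is the polarisability and $E=-\nabla\phi$. The potential $\phi$ is a centred, stationary, isotropic Gaussian field with a smooth covariance. We assume that $\sigma^2=\langle E_1^2\rangle>0$, and that the covariance of $E$ is $O(|x|^{-D-\eta_0})$ for some $\eta_0>0$. This includes the correlator $e^{-x^2/2}$ of [1].

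The particle starts at the origin with its dipole in local equilibrium. The symbols $\langle\cdot\rangle$ and $\mathbb P$ refer to both the field and the noise. The relevant parameters are

$$b=\beta\chi\sigma^2,\qquad \varepsilon=\frac{\beta\kappa_p}{\chi\kappa_x},\qquad \zeta=\frac{\kappa_x}{\kappa_p}\chi^2\langle|\partial_1E|^2\rangle . \tag{2}$$

Most earlier work concerns the adiabatic limit $\kappa_p=\infty$, which was studied by perturbation theory and simulation in [4] and by a renormalisation group in [3]. In that limit Touya and Dean [2] found $\kappa_e=\kappa_x\sqrt{1-b^2}$ in one dimension, and predicted the anomalous exponents from a trap picture. Reference [1] added the first correction in $1/\kappa_p$. It gave numerical evidence that the transition and the exponent are unchanged at finite $\kappa_p$ for $D=1$, and it left higher dimensions open.

Rigorous counterparts exist for lattice models with independent disorder: the one dimensional trap model [6], heavy-tailed conductances [7], and conductances with Cauchy tails [8]. These do not cover (1), which has correlated disorder and an unbounded internal coordinate. The invariance principle of [9] for degenerate diffusions needs moments of the coefficients, whereas here the mean Boltzmann weight is infinite for $b\ge1$.

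Our results involve a conductivity $\Sigma=\Sigma(b,\varepsilon)$, defined in (12), which is finite and positive at *every* temperature. Put $c_1=1/2$ and $c_D=1$ for $D\ge2$.

**Theorem 1.** *Let $D\ge1$ and $0<\kappa_x,\kappa_p<\infty$, and let $t\to\infty$.*

*(i) If $b<1$, then $\langle|x_t|^2\rangle\sim2D\kappa_et$ with*
$$\kappa_e=\kappa_x\Sigma\,(1-b)^{D/2}. \tag{3}$$

*(ii) If $b=1$, then*
$$\langle|x_t|^2\rangle\sim 2D\kappa_x\Sigma\,(D/2)!\;\frac{t}{(c_D\ln t)^{D/2}}. \tag{4}$$

*In cases (i) and (ii), the process $u\mapsto x_{ut}/\sqrt{\langle|x_t|^2\rangle/D}$ converges in law to standard Brownian motion.*

*(iii) If $b>1$, then $\ln|x_t|/\ln t\to\nu$ in probability, and $\langle|x_t|^k\rangle=t^{k\nu+o(1)}$ for every $k>0$, where*
$$\nu=\frac1{1+b}\quad(D=1),\qquad \nu=\frac1{2b}\quad(D\ge2). \tag{5}$$

**Theorem 2.** *The conductivity is nondecreasing and concave in $\kappa_p$. For all $b>0$,*
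$$(1+b)^{-D/2}\le\max_{0\le\theta\le1}\frac{(1+2b\theta-b\theta^2)^D}{(1+b)^{D/2}(1+\zeta\theta^2)}\le\Sigma\le Ce^{Cb}, \tag{6}$$
*where $C$ depends only on $D$ and the covariance of $\phi$. In one dimension,*
$$\frac{\zeta-b+\sqrt{(\zeta+b)^2+4\zeta b^2}}{2\zeta\sqrt{1+b}}\le\Sigma\le\sqrt{1+b}. \tag{7}$$
*Moreover, for $D=1$, $\Sigma\to(1+b)^{-1/2}$ as $\kappa_p\to0$ and $\Sigma\to(1+b)^{1/2}$ as $\kappa_p\to\infty$.*

Section 2 separates transport from trapping by a change of time, and treats the high temperature phase. Section 3 specialises to one dimension. Section 4 treats the critical point and the low temperature phase, and section 5 discusses the results. The technical estimates are proved in two appendices. Except in (6), constants may depend on all fixed parameters.

## 2. The diffusion constant for arbitrary $\kappa_p$

Choose the unit of time so that $\kappa_x=1$, and set $q=\sqrt{\beta/\chi}\,p$ and $F=\sqrt{\beta\chi}\,E$. Then $F(0)$ has covariance $b\,\mathrm{Id}$ and is independent of $\nabla F(0)$. Let $\gamma_v$ be the centred Gaussian density with covariance $v\,\mathrm{Id}$, and let $\gamma=\gamma_1$. Define

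$$w(x)=e^{|F(x)|^2/2}\ge1,\qquad dm=\gamma(q-F(x))\,dx\,dq,\qquad d\mu=w\,dm. \tag{8}$$

The measure $\mu$ is the Gibbs measure. The generator $L$ of (1) is symmetric in $L^2(\mu)$, with Dirichlet form

$$\mathcal E(g)=\int\Gamma(g)\,dm,\qquad \Gamma(g)=w\big(|\nabla_xg|^2+\varepsilon|\nabla_qg|^2\big). \tag{9}$$

We call $f(x,q)$ *stationary* if it depends on $x$ and $F$ only through the shifted field $F(x+\cdot)$. Then $\langle f\rangle$ denotes its average at the starting point of the particle, and $\|\cdot\|_k$ is the $L^k(\mathbb P)$ norm.

Following the strategy used for lattice conductances [7, 8], we remove the trapping by a change of time. Let $Y_s$ be the diffusion with generator $wL$, and let $y_s$ be its spatial component. It has the same Dirichlet form, but it is reversible for $m$, whose spatial marginal is uniform. The physical motion is

$$x_t=y_{A^{-1}(t)},\qquad A(s)=\int_0^sw(y_u)\,du\ \ge s. \tag{10}$$

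For $b\ge1$ the coordinate $x_1$ has infinite mean energy, since $\langle\Gamma(x_1)\rangle=\langle w\rangle=\infty$. Appendix A therefore constructs a smooth coordinate $X(x)$ which is constant across each deep well. The difference $X-x$ is stationary, both $X-x$ and $\Gamma(X_i)$ have all moments, and $\langle\Gamma(X_1)\rangle\le Ce^{Cb}$. The appendix also shows that $Y$ does not explode, that the environment seen from $Y$ is stationary and ergodic, and that

$$\Big\|\sup_{u\le s}|y_u|\Big\|_k\le C_k\sqrt s\qquad(s\ge1). \tag{11}$$

Call $f$ *admissible* if it is smooth and stationary, $\langle f^2\rangle<\infty$, and it equals a function of $x$ alone when $|q|$ exceeds some deterministic value. We define

$$\Sigma=\inf_{f\ \mathrm{admissible}}\langle\Gamma(x_1+f)\rangle . \tag{12}$$

Appendix B proves that, for every $b$,

$$\big(y_{us}/\sqrt s\,\big)_{u\ge0}\ \Longrightarrow\ \sqrt{2\Sigma}\,B\qquad(s\to\infty). \tag{13}$$

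Since $A^{-1}(t)\le t$, splitting according to whether $A(s)>t$ and using (11) gives, for $s,t\ge1$,

$$\|x_t\|_k\le C_k\Big(\sqrt s+\sqrt t\ \mathbb P(A(s)\le t)^{1/2k}\Big). \tag{14}$$

For $b<1$ the ergodic theorem gives $A(s)/s\to\langle w\rangle=(1-b)^{-D/2}$. With (10) and (13), this gives a Brownian limit with diffusion constant (3). The fourth moment of $x_t/\sqrt t$ is bounded by (11), so the second moment converges too. This proves Theorem 1(i).

The upper bound in (6) follows on taking $f=X_1-x_1$. Monotonicity and concavity hold because (12) is an infimum of nondecreasing affine functions of $\varepsilon$. A similar monotonicity was found in a toy model in [10].

For the lower bound we use Thomson's principle, with a trial current in which the dipole follows only a fraction $\theta$ of the field. Let $g=x_1+f$ have finite energy, and put $g^\theta(x)=\int g\,\gamma_v(q-\theta F)\,dq$. Then

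$$\partial_1g^\theta=\int(\partial_1g+\theta\,\partial_1F\cdot\nabla_qg)\,\gamma_v(q-\theta F)\,dq .$$

The Cauchy–Schwarz inequality and the independence of $F(0)$ and $\nabla F(0)$ give

$$\langle|\partial_1g^\theta|\rangle^2\le\langle\Gamma(g)\rangle\,(1+\zeta\theta^2)\Big\langle\int\frac{\gamma_v(q-\theta F)^2}{w\,\gamma(q-F)}\,dq\Big\rangle . \tag{15}$$

The last factor is a product of $D$ identical Gaussian integrals. With $N=1+2b\theta-b\theta^2$, each equals $v^{-1}(2N/v-1-b)^{-1/2}$. Choosing $v=N/(1+b)$ makes this $\sqrt{1+b}/N$.

An integrable derivative of a stationary function has mean zero, by the ergodic theorem. Hence $\langle\partial_1g^\theta\rangle=1$, and the left side of (15) is at least $1$. This proves (6), whose first inequality is the case $\theta=0$.

## 3. Analytic results in one dimension

For $D=1$, the maximum of $(1+2b\theta-b\theta^2)/(1+\zeta\theta^2)$ is the larger root $\lambda$ of

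$$(\lambda-1)(b+\zeta\lambda)=b^2 .$$

It is attained at $\theta=b/(b+\zeta\lambda)\in(0,1]$. This gives the lower bound in (7), which tends to $(1+b)^{1/2}$ as $\zeta\to0$ and to $(1+b)^{-1/2}$ as $\zeta\to\infty$.

For the upper bound, let $h$ be the minimiser constructed in appendix B, and consider the current

$$j(x)=w\int\partial_xh\ \gamma(q-F)\,dq .$$

Using (B.1) with test functions independent of $q$ shows that $j$ is constant in $x$. By ergodicity it is deterministic. Since $h-X$ is a limit in energy of admissible functions, (B.1) also gives

$$\Sigma=\langle\Gamma(h,X)\rangle=j\langle X'\rangle=j .$$

By Cauchy–Schwarz, $j^2/w\le\int\Gamma(h)\gamma(q-F)\,dq$. Averaging yields $\Sigma\le\langle w^{-1}\rangle^{-1}=\sqrt{1+b}$. This proves (7), and with it the limit $\kappa_p\to\infty$.

For the slow limit we use the solution of the problem at frozen $q$. Put

$$c(x,q)=e^{-qF(x)-bq^2/2}-1,\qquad f_\ell=-\int_0^\ell\Big(1-\frac z\ell\Big)c(x+z,q)\,dz .$$

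For each $q$, the function $c$ has mean zero and $\partial_xf_\ell=c-\ell^{-1}\int_0^\ell c(x+z,q)\,dz$. Thus $\partial_xf_\ell\to c$ in $L^4$ as $\ell\to\infty$.

Let $0\le\varrho(q)\le1$ be smooth, equal to $1$ for $|q|\le n$ and to $0$ for $|q|\ge n+1$. The function $f=\varrho f_\ell+(1-\varrho)(X-x)$ is admissible. Since $w\gamma(q-F)=\gamma(q)e^{qF}$ and $\partial_qf$ vanishes for large $|q|$, the average $\langle w|\partial_qf|^2\rangle$ is finite. Its contribution to (12) therefore disappears as $\varepsilon\to0$. Using convexity and then letting $\ell\to\infty$, we obtain

$$\lim_{\varepsilon\to0}\Sigma\le\int\varrho(q)\gamma(q)e^{-bq^2/2}\,dq+\langle(1-\varrho)\,wX'^2\rangle .$$

As $n\to\infty$ the right side tends to $(1+b)^{-1/2}$. This matches the lower bound and completes the proof of Theorem 2.

In the diffusive phase we thus have

$$\kappa_x\sqrt{\frac{1-b}{1+b}}\le\kappa_e\le\kappa_x\sqrt{1-b^2}, \tag{16}$$

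and the two ends are the exact limits $\kappa_p\to0$ and $\kappa_p\to\infty$.

For small $\zeta$, the lower bound in (7) reads $\kappa_e\ge\kappa_x\sqrt{1-b^2}\,(1-\zeta+O(\zeta^2))$. This agrees with the general first order formula of [1]. For the correlator used there, $\zeta=3\chi^2\kappa_x/\kappa_p$; the factor $3$ is missing from the specialised expression in [1].

## 4. The critical point and the low temperature phase

Throughout this section $r=1+|\nabla F|^2/\varepsilon$.

### The critical point

Let $b=1$, $n=s^{c_D}$ and $\Lambda(s)=(\ln n)^{D/2}/(D/2)!$. We claim that

$$A(s)/\big(s\Lambda(s)\big)\to1\quad\text{in probability}. \tag{17}$$

Fix $\delta\in(0,1)$ and put $M=n^{1-\delta}$. Let $w_M$ be a smooth function of $w$ with $w1_{w\le M}\le w_M\le w1_{w\le2M}$. By (A.2), $\langle w_M\rangle\sim(1-\delta)^{D/2}\Lambda(s)$. Also $\mathrm{Var}\,w_M\le2M\langle w_M\rangle$.

Gebelein's inequality [14] states that the correlation between functions of two jointly Gaussian vectors is at most their largest canonical correlation. The covariance of $F$ is integrable, so the spectral density of $w_M$ is at most $C\,\mathrm{Var}\,w_M$.

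Put $G=(s^{-1}-\nabla^2)^{-1}(w_M-\langle w_M\rangle)$ and $J=-\nabla G$, so that

$$w_M-\langle w_M\rangle=G/s+\nabla\cdot J .$$

In Fourier space we find

$$\frac{\langle G^2\rangle}s+\langle|J|^2\rangle\le\mathrm{Var}\,w_M\Big(1+C\int_{|k|\le1}\frac{dk}{s^{-1}+|k|^2}\Big)\le C\,\frac{s\ln s}{n}\,\mathrm{Var}\,w_M .$$

The gradient of the resolvent kernel has $L^1$ norm $C\sqrt s$, so $|J|\le CM\sqrt s$. Splitting according to whether $|\nabla F|\le\ln s$ gives $\langle r|J|^2\rangle\le C\ln^2s\,\langle|J|^2\rangle+o(1)$. We bound the time integral of $G/s$ by stationarity, and that of $\nabla\cdot J$ by (A.7). The result is

$$\mathrm{Var}\int_0^sw_M(y_u)\,du\le\langle G^2\rangle'+Cs\langle r|J|^2\rangle\le s^2n^{-\delta+o(1)},\qquad \langle G^2\rangle'=2\langle G^2\rangle . \tag{18}$$

Next, with probability tending to one, the path does not meet $S=\{w>n^{1+\delta}\}$ before time $s$.

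- For $D=1$, (11) confines the path to $|y|\le n^{1+\delta/2}$. By (A.1) this interval misses $S$ with probability tending to one.
- For $D\ge2$, we apply (A.6) to the function $I_S$ of (A.4). The probability of meeting $S$ is at most $2\langle I_S^2\rangle+Cs\langle\Gamma(I_S)\rangle\le s^{-\delta+o(1)}$.

Finally, by (A.2), the values $M<w\le n^{1+\delta}$ contribute only $O(\delta)\,s\Lambda(s)$ to the mean of $A(s)$. Letting $s\to\infty$ and then $\delta\to0$ proves (17).

Put $s_t=t/\Lambda(t)$. By (17) and monotonicity, $A^{-1}(ut)/s_t\to u$ in probability, locally uniformly in $u$. Thus (13) gives $x_{ut}/\sqrt{s_t}\Rightarrow\sqrt{2\Sigma}\,B_u$.

Chebyshev's inequality and (18) with $\delta=1/2$ give $\mathbb P(A(Cs_t)\le t)\le t^{-1/5}$ for a large constant $C$ and all large $t$. Hence $\|x_t\|_4=O(\sqrt{s_t})$ by (14), and the second moment converges. This proves Theorem 1(ii).

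### Low temperature: upper bound

Let $b>1$. We write $\lesssim$ for an inequality which holds up to a factor $C(\ln t)^C$.

We first eliminate the dipole. For $g(x,q)$ put $\bar g(x)=\int g\,\gamma(q-F)\,dq$. Differentiation as in section 2, and the Gaussian Poincaré inequality, give

$$|\nabla\bar g|^2\le r\int\Gamma(g)\gamma(q-F)\,dq,\qquad\int(g-\bar g)^2\gamma(q-F)\,dq\le\frac1\varepsilon\int\Gamma(g)\gamma(q-F)\,dq . \tag{19}$$

Write $\bar g_Q$ for the mean of $\bar g$ over a cube $Q$. For parallel cubes $Q'\subset Q$ of sides $\ell'\le\ell$,

$$|\bar g_Q-\bar g_{Q'}|^2\le C\ln^2(2\ell/\ell')\,\max(\ell^{2-D},\ell'^{\,2-D})\int_Q|\nabla\bar g|^2 . \tag{20}$$

To see this, join the two cubes by nested cubes whose sides change by at most a factor $2$, and apply the Poincaré inequality at each step.

Fix a small $\delta>0$. Put $M=t^{b\nu}$ if $D=1$ and $M=t$ if $D\ge2$, and define $\ell$ by $\ell^D=M^{(1+\delta)/b}$. Then

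$$\ell^{\max(2,D)}=t^{2\nu(1+\delta)},\qquad \ell^D/M\le t^{2\nu(1+\delta)-1}. \tag{21}$$

Let $Q^*$ be a centred cube of side between $t$ and $3t$, tiled by cubes of side $\ell$, with one tile centred at the origin. Call the field *good* if:

- (a) $|\nabla F|\le\ln t$ on $Q^*$;
- (b) the cluster diameter $d(x)$ of appendix A is at most $\ln^2t$ on $Q^*$;
- (c) every tile contains a cube $Q'$ of side $\ln^{-2}t$ on which $w\ge M/2$.

The probability that the field is not good decays faster than any power of $t$. For (a) and (b) this follows from appendix A.

For (c), choose a lattice spacing $a$ so large that the covariance matrix of $(F_1(az))_{z\in\mathbb Z^D}$ exceeds $b(1+\delta/2)^{-1}\mathrm{Id}$. This is possible by diagonal dominance. The field on this lattice is then distributed as independent Gaussians of variance $b/(1+\delta/2)$, plus an independent Gaussian vector. Conditionally on that vector, each site has $w\ge M$ with probability at least $M^{-(1+\delta/2)/b+o(1)}$, because a shift can only increase a two-sided Gaussian tail. So the middle half of a tile contains such a site, except with probability at most $\exp(-M^{\delta/(2b)+o(1)})$. By (a), $w\ge M/2$ on the small cube around that site.

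In a good field, consider a tile $Q$, and let $\mathcal E_Q$ be the part of the energy with $x\in Q$. By (c), $\bar g_{Q'}^2\lesssim M^{-1}\int_Qg^2d\mu$. Combining this with (19), (20) and the Poincaré inequality on $Q$ gives

$$\int_Qg^2\,dm\lesssim\ell^{\max(2,D)}\mathcal E_Q(g)+\frac{\ell^D}M\int_Qg^2\,d\mu .$$

We sum over the tiles and use (21). For $g$ vanishing outside $Q^*$,

$$\int g^2\,dm\lesssim t^{2\nu(1+\delta)}\Big(\mathcal E(g)+\frac1t\int g^2\,d\mu\Big). \tag{22}$$

This is a lower bound on the spectrum of $-wL+w/t$ in $L^2(m)$, with killing outside $Q^*$.

Take $s=t^{2\nu(1+2\delta)}$, which is at most $t$ for small $\delta$. By stationarity we may start $Y$ from $m$ restricted to the central unit cube, without changing the averaged law of $A(s)$. In a good field, the Feynman–Kac formula and (22) bound the expectation of $e^{-A(s)/t}$ over paths staying in $Q^*$ by

$$|Q^*|^{1/2}\exp\big(-t^{2\nu\delta+o(1)}\big).$$

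By (11), the probability of leaving $Q^*$ before time $s$ decays faster than any power of $t$. The same is therefore true of $\mathbb P(A(s)\le t)$. Equation (14) now gives, for every $k$,

$$\|x_t\|_k\le C_k\,t^{\nu(1+2\delta)}. \tag{23}$$

### Low temperature: lower bound

Fix $0<\eta<\nu$, put $R=t^{\nu-\eta}$, and take $\delta<\eta/2$ small. Let $Q_R$ be the centred cube of side $R$, and let $P_t=e^{tL}$. The semigroup conserves $\int f\,d\mu$, and the spectral theorem gives

$$\mathcal E(P_tf)\le t^{-1}\int f^2d\mu,\qquad\mathcal E(P_tf)\le\mathcal E(f). \tag{24}$$

Start the particle from $m$ restricted to $Q_R$ and normalised. By stationarity, if $f\ge1_{Q_{3R}}$ and $g=P_tf$, then

$$\mathbb P(|x_t|\le R)\le\langle\min(1,\bar g_{Q_R})\rangle .$$

It is thus enough to show that $\bar g_{Q_R}\to0$ in probability.

We may assume that the field is good and that

$$\mu(Q_{4R})\le R^{Db+\delta}. \tag{25}$$

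Indeed, by (A.1), $w\le R^{Db+\delta}$ on $Q_{4R}$ with probability tending to one. Then (A.2) and Markov's inequality give (25).

For $D=1$ take $f=1_{Q_{3R}}$, and let $Q'$ be the small cube in the central tile. Conservation of mass gives $\bar g_{Q'}\lesssim\mu(Q_{3R})/M$. We compare both $Q_R$ and $Q'$ with the tile, using (19), (20) and (24). This gives

$$\bar g_{Q_R}\lesssim\frac{\mu(Q_{3R})}M+\Big(\frac{\ell\,\mu(Q_{3R})}t\Big)^{1/2}\le t^{-b\eta+\delta}+t^{-b\eta/2+\delta}\to0 .$$

For $D\ge2$ the deepest wells must be treated separately. Take $f=f_1+f_2$, where $f_1$ is the indicator of $Q_{3R}\cap\{w\le t\}$, and $f_2=I_S$ with $S=Q_{3R}\cap\{w>t\}$. By (b), $f_2$ is supported in $Q_{4R}$.

Since $m\le\mu$, conservation of mass and (25) give

$$\bar g_{Q^*}\le2\mu(Q_{4R})/t^D\le 2t^{-D/2+\delta}\to0 .$$

We apply the first bound in (24) to $f_1$ and the second to $f_2$. With (19), (20) and (A.4), this yields

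$$|\bar g_{Q_R}-\bar g_{Q^*}|^2\lesssim R^{2-D}\Big(\frac1t\int_{Q_{3R}}w1_{w\le t}\,dx+|T_t\cap Q_{4R}|\Big).$$

By (A.2) and (A.4), the mean of the right side is at most $R^2t^{-1/b+o(1)}=t^{-2\eta+o(1)}$.

Hence $\mathbb P(|x_t|\le t^{\nu-\eta})\to0$ in every dimension. Together with (23), this proves Theorem 1(iii).

## 5. Conclusions and discussion

The transition of the dipole model is fixed by statics in every dimension and for every $\kappa_p>0$. It occurs at $k_BT_c=\chi\sigma^2$, where the mean Boltzmann weight diverges. The conductivity stays between positive constants as the transition is crossed. Therefore $\kappa_e/\kappa_x$ is bounded above and below by constant multiples of $(T-T_c)^{D/2}$ near $T_c$, uniformly in $\kappa_p$. The exponents (5) are those suggested by the trap picture [2, 5]. They are established here for all moments of the displacement and without an adiabatic approximation.

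In one dimension the results account for the monotonic dependence on $\kappa_p$ observed in [1]. They also limit its size: over the whole range of relaxation rates, $\kappa_e$ changes by exactly the factor $1+b<2$. At the transition,

$$\langle x_t^2\rangle\sim\sqrt{2\pi}\,\kappa_x\Sigma\,\frac{t}{\sqrt{\ln t}},\qquad 2^{-1/2}\le\Sigma\le2^{1/2}.$$

We have not found a closed form for $\Sigma$ at intermediate rates. Nor have we determined the subpower corrections or the limiting process for $T<T_c$, where the lattice results [6, 7] suggest natural candidates. Fields with non-integrable correlations lie outside our assumptions.

## Appendix A. Estimates on the field and on the time-changed process

**Gaussian bounds.** The Borell–TIS inequality [13] states that the supremum $Z$ of a bounded centred Gaussian family, with variances at most $v$, satisfies $\mathbb P(Z>\langle Z\rangle+a)\le e^{-a^2/2v}$. Thus the suprema of $|F|$ and $|\nabla F|$ over a unit cube have Gaussian tails, and

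$$\mathbb P\Big(\sup_{\text{unit cube}}w>M\Big)\le M^{-1/b+o(1)}. \tag{A.1}$$

Direct integration gives

$$\langle w1_{w\le M}\rangle=\frac{(\ln M)^{D/2}}{(D/2)!}\quad(b=1),\qquad\langle w1_{w\le M}\rangle=M^{1-1/b+o(1)}\quad(b>1). \tag{A.2}$$

**Clusters of wells.** Let $U=\{|F|>K\sqrt b\}$, and let $U^+$ be its open $1$-neighbourhood. Call the connected components of $U^+$ *clusters*. Let $d(x)$ be the diameter of the cluster containing $x$, with $d=0$ off $U^+$. For a large $K$ independent of $b$,

$$\mathbb P\Big(\sup_{|x|\le1}d(x)>a\Big)\le Ce^{-ca}. \tag{A.3}$$

To prove this, call a unit lattice cube bad if $|F|$ exceeds $K\sqrt b$ somewhere in its $1$-neighbourhood. For any $n$ given cubes, the sum of the $n$ corresponding suprema of $|F|$ is itself the supremum of a Gaussian family. Its mean is at most $C_1\sqrt b\,n$. Its variances are at most $C_2bn$, by the decay of the covariance. All $n$ cubes are therefore bad with probability at most $e^{-(K-C_1)^2n/2C_2}$.

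A cluster of diameter greater than $a$ meets a connected family of at least $ca$ bad cubes. There are at most $C_3^n$ connected families of $n$ cubes meeting the unit ball. Taking $K$ large gives (A.3).

Let $\omega\ge0$ be a smooth even kernel of unit mass, supported in $|x|\le1/2$. If a function is constant on each cluster, its convolution with $\omega$ has zero gradient on $U$. Outside $U$ we have $w\le e^{bK^2/2}$. We use this observation twice.

First, let $X_0(x)$ be the centre of mass of the cluster containing $x$, with $X_0(x)=x$ off $U^+$. Put $X=\omega*X_0$. Then $X-x$ is stationary, and

$$|X-x|+|\nabla X-\mathrm{Id}|\le C\sup_{|z-x|\le1}d(z).$$

By (A.3), $X$ has the properties stated in section 2. Summing moments over unit cubes also shows that

$$\Xi=\sup_x\frac{|X-x|+\sum_i\Gamma(X_i)}{(1+|x|)^{1/2}}$$

has all moments.

Second, for large $M$, let $T_M$ be the $1$-neighbourhood of the clusters that meet $\{w>M\}$. For $S\subset\{w>M\}$, let $I_S$ be the convolution of $\omega$ with the indicator of the clusters that meet $S$. Then $0\le I_S\le1$, $I_S=1$ on $S$, and

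$$I_S+\Gamma(I_S)\le C\,1_{T_M},\qquad\mathbb P(0\in T_M)\le M^{-1/b+o(1)}. \tag{A.4}$$

The last bound follows from (A.3) with $a=\ln^2M$, together with (A.1).

**Non-explosion and stationarity.** The process $Y$ is the diffusion associated with the metric $w^{-1}(dx^2+dq^2/\varepsilon)$ and the measure $m$. Since $\Xi<\infty$, the function $(1+|X|^2)^{1/4}$ is Lipschitz for this metric and grows like $|x|^{1/2}$. Over bounded sets of $x$ the metric is comparable to the Euclidean one. It is therefore complete, and a ball of large radius $a$ has measure $O(a^{2D})$.

Grigor'yan's test [15] excludes explosion on a complete weighted manifold whose balls have measure at most $e^{Ca^2}$. So $Y$ does not explode, and by (10) neither does the solution of (1).

Because $Y$ is reversible for $m$ and the field is stationary, the field and dipole seen from $y_s$ form a stationary process. The law of the field and the path, taken up to a common translation, is invariant under time reversal. The transition density is positive, so an invariant function is almost surely constant in $(x,q)$. It is then deterministic, because $F$ is ergodic. The process is thus ergodic.

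**Forward and backward martingales.** We use the decomposition of Lyons and Zheng [12]. Let $\vartheta=(\vartheta_x,\vartheta_q)$ be a smooth stationary one-form. With $\gamma=\gamma(q-F)$, set

$$|\vartheta|_*^2=w(|\vartheta_x|^2+\varepsilon|\vartheta_q|^2),\qquad\mathcal D\vartheta=\gamma^{-1}\big[\nabla_x\cdot(w\gamma\vartheta_x)+\varepsilon\nabla_q\cdot(w\gamma\vartheta_q)\big].$$

By Itô's formula,

$$\mathcal M_u=\int_0^u\vartheta\circ dY-\int_0^u\mathcal D\vartheta(Y_v)\,dv$$

is a local martingale with bracket $2\int_0^u|\vartheta|_*^2\,dv$. Let $\hat{\mathcal M}$ be the same functional of the path reversed on $[0,s]$. It has the same law as $\mathcal M$. The Stratonovich integral is odd under reversal and the time integral is even, so

$$\hat{\mathcal M}_s-\hat{\mathcal M}_{s-u}=-\int_0^u\vartheta\circ dY-\int_0^u\mathcal D\vartheta(Y_v)\,dv .$$

We add and subtract these identities, and use the Burkholder–Davis–Gundy inequality and stationarity. For $k\ge2$ this gives

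$$\Big\|\sup_{u\le s}\Big|\int_0^u\vartheta\circ dY\Big|\Big\|_k+\Big\|\int_0^s\mathcal D\vartheta(Y_u)\,du\Big\|_k\le C_k\sqrt s\,\big\||\vartheta|_*\big\|_k . \tag{A.5}$$

For a smooth function $g$ with stationary gradient, the choice $\vartheta=\nabla g$ gives

$$\Big\|\sup_{u\le s}|g(Y_u)-g(Y_0)|\Big\|_k\le C_k\sqrt s\,\|\Gamma(g)^{1/2}\|_k . \tag{A.6}$$

Taking $g=X_i$ and using $|y|\le2|X(y)|+\Xi^2+1$ proves (11).

For a smooth stationary vector field $J(x)$, choose $w\vartheta_x=J$ and $\varepsilon w\vartheta_q=(J\cdot\nabla)F$. The two terms in which $\gamma$ is differentiated cancel, so $\mathcal D\vartheta=\nabla\cdot J$. Also $|\vartheta|_*^2\le r|J|^2$, with $r=1+|\nabla F|^2/\varepsilon$. Hence

$$\Big\langle\Big(\int_0^s\nabla\cdot J(y_u)\,du\Big)^2\Big\rangle\le Cs\,\langle r|J|^2\rangle . \tag{A.7}$$

## Appendix B. Derivation of the Brownian limit (13)

We adapt the corrector method of [11] to the case where $\langle w\rangle$ may be infinite. Let $g_n=x_1+f_n$ be a minimising sequence in (12). By the parallelogram law, the gradients $\nabla g_n$ converge in the energy norm. Their limit is stationary and is almost surely the gradient of a function $h$. Writing $\Gamma(\cdot,\cdot)$ for the bilinear form, we have

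$$\langle\Gamma(h)\rangle=\Sigma,\qquad\langle\Gamma(h,f)\rangle=0 \tag{B.1}$$

for every admissible $f$ of finite energy.

In (B.1) take

$$f(x,q)=\int\Psi(F(z+\cdot))\,\Phi(x-z,q)\,dz .$$

Here $\Phi$ is smooth and compactly supported. The functional $\Psi$ is bounded, and vanishes unless $|F|$ is below a fixed level on the spatial support of $\Phi$. Such an $f$ is admissible and has finite energy. This remains true if $\Phi$ is a compactly supported function of $x$ alone, as in section 3.

By stationarity, (B.1) becomes $\langle\Psi\int\Gamma(h,\Phi)\,dm\rangle=0$. Varying $\Psi$ and $\Phi$ shows that $Lh=0$ weakly, almost surely. By elliptic regularity $h$ is smooth, so $h(Y_s)-h(Y_0)$ is a continuous local martingale.

The same construction for each coordinate gives functions $h^{(1)},\dots,h^{(D)}$. The minimiser depends linearly on the direction, so isotropy gives $\langle\Gamma(h^{(i)},h^{(j)})\rangle=\Sigma\delta_{ij}$. By the ergodic theorem, the brackets divided by $s$ tend to $2\Sigma\delta_{ij}$. The martingale central limit theorem then gives the limit $\sqrt{2\Sigma}\,B$ for the rescaled vector $(h^{(i)}(Y)-h^{(i)}(Y_0))_i$.

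It remains to compare $h$ with $x_1$. We write $h-x_1=(h-g_n)+f_n$.

By (A.6), the increments of $h-g_n$ up to time $s$ have a supremum whose $L^2$ norm is at most $C\sqrt s\,\langle\Gamma(h-g_n)\rangle^{1/2}$. After division by $\sqrt s$, this tends to zero as $n\to\infty$, uniformly in $s$.

For fixed $n$, the variable $\sup_{u\le1}|f_n(Y_u)|$ is square integrable. This follows from $\langle f_n^2\rangle<\infty$, from (A.6) applied to $g_n$, and from (11). Stationarity and a union bound over unit time intervals then give $\sup_{u\le s}|f_n(Y_u)|/\sqrt s\to0$ in probability.

Letting $s\to\infty$ and then $n\to\infty$ proves (13).
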